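\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}

\def\k{\Bbbk}
\def\ot{\otimes}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\eps{\epsilon}
\newcommand{\B}{\mathfrak B}
\newcommand{\g}{\mathfrak g}
\newcommand{\bg}{\mathfrak b}
\newcommand{\lgo}{\mathfrak l}
\newcommand{\sg}{\mathfrak s}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mP}{\mathcal P}
\newcommand{\dd}{\mathbf d}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title[Liftings of Laistrygonian Nichols algebras]{Liftings of Laistrygonian Nichols algebras\\ and Lie algebras of rank two}
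\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nichols algebras of finite Gelfand-Kirillov dimension over abelian groups include families that are not of diagonal type. The basic one, called Laistrygonian, joins a Jordan block to a point and depends on a positive integer $G$, the ghost. We decide when all liftings of a Laistrygonian domain are cocycle deformations, over any torsion-free group generated by the degrees of the generators. This fails exactly when the group is cyclic and $G$ is $2$, $4$, $6$ or $10$. The four exceptions come from the principal $\mathfrak{sl}_2$ in the semisimple Lie algebras of rank two. Over the cyclic group we determine all the liftings, for every ghost: each one is an abelian extension or a Jordanian twist of an enveloping algebra. We also give a criterion, for arbitrary pointed Hopf algebras, that produces a cocycle from the degrees of the skew-primitive elements alone.
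\end{abstract}

\maketitle

\section{Introduction}

\subsection{The general context}
We work over an algebraically closed field $\k$ of characteristic zero. Let $V$ be a Yetter-Drinfeld module over a group $\Gamma$, with Nichols algebra $\B(V)$. A \emph{lifting} of $V$ is a Hopf algebra $A$ whose coradical filtration satisfies $\gr A\simeq \B(V)\#\k\Gamma$. Once $\B(V)$ is known, the classification method of \cite{AS} raises two problems:
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item To find the liftings of $V$.
\item To decide whether all of them are cocycle deformations of $\B(V)\#\k\Gamma$.
\end{itemize}
For finite-dimensional Nichols algebras of diagonal type the second answer is affirmative \cite{AG}. The proof constructs cleft objects, following \cite{M1,A+}.

In finite Gelfand-Kirillov dimension there are also the Nichols algebras built from blocks and points in \cite{AAH1}. The liftings of a single block were determined in \cite{AAH2}. As far as we know, both problems have remained open in characteristic zero as soon as a block is joined to a point. Here we treat the basic such family, the Laistrygonian algebras that are domains.

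\subsection{The main result}
Let $q\in\k^\times$ and let $G\geq1$ be an integer. Let $\Gamma$ be a torsion-free abelian group generated by two elements $g,h$. Let $V$ be a Yetter-Drinfeld module over $\Gamma$ with basis $x,y,z$, of degrees $g,g,h$, and action
\begin{align}\label{eq:V}
\begin{aligned}
g\cdot x&=x, & g\cdot y&=y+x, & g\cdot z&=qz,\\
h\cdot x&=q^{-1}x, & h\cdot y&=q^{-1}\big(y-\tfrac G2x\big), & h\cdot z&=z.
\end{aligned}
\end{align}
This is the braided vector space $\mathfrak L_q(1,G)$ of \cite{AAH1}. We set $\mH=\B(V)\#\k\Gamma$.

Either $\Gamma\simeq\Z^2$ or $\Gamma\simeq\Z$. In the second case we shall see in \S\ref{subsec:cyclic} that $q=1$ and
\begin{align}\label{eq:Gamma}
\Gamma&=\{g^\lambda:\lambda\in\Lambda\}, & \Lambda&=\Z+\tfrac G2\Z, & h&=g^{-G/2}.
\end{align}

\subsubsection{The Lie algebras}
Let $\lgo=\mathfrak{sl}_2$, with standard basis $E,H,F$, and let $\bg=\k E\oplus\k H$. Let $W$ be the simple $\lgo$-module of highest weight $G$. We call a Lie algebra $\g\supset\lgo$ \emph{admissible} if $\g/\lgo\simeq W$ as $\lgo$-modules. One example is $\g_0=\lgo\ltimes W$, with $W$ abelian. By Lemma \ref{lem:admissible}, the only others are the following, with $\lgo$ a principal subalgebra:
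\begin{align}\label{eq:table}
\begin{array}{c|cccc}
G&2&4&6&10\\ \hline
\g&\mathfrak{sl}_2\times\mathfrak{sl}_2&\mathfrak{sl}_3&\mathfrak{so}_5&\text{type }G_2
\end{array}
\end{align}

\subsubsection{The shape of the liftings}
Assume that $\Gamma\simeq\Z$. Let $B$ be the Borel subgroup with Lie algebra $\bg$ of $PGL_2$ if $G$ is even, and of $SL_2$ if $G$ is odd. We attach two kinds of Hopf algebras to an admissible $\g$.

\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item A \emph{datum} for $\g$ is a pair $(\sg,\omega)$. Here $\sg$ is a Lie subalgebra with $\g=\bg\oplus\sg$, and $\omega\in\bigwedge^2\sg^*$ is such that $d\omega$, viewed as a $3$-form on $\g/\bg\simeq\sg$, is $B$-invariant. A datum defines an extension $\mA(\g,\sg,\omega)$ of $U(\sg)$ by the function algebra of $B$; see \S\ref{subsec:cleft}.

\item The Hopf algebra $\mJ(\g)$ is obtained from $U(\g)$ by adjoining the elements $g^\lambda=(1-E)^{-\lambda}$, $\lambda\in\Lambda$, and applying the Jordanian twist; see \S\ref{subsec:twist}.
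\end{itemize}

\begin{theorem}\label{thm:liftings}
Assume that $\Gamma\simeq\Z$. The Hopf algebras $\mA(\g,\sg,\omega)$ and $\mJ(\g)$ are liftings of $V$, and every lifting of $V$ is isomorphic to one of them.
\end{theorem}
\pf
The first claim is Propositions \ref{pro:A-lifting} and \ref{pro:J-lifting}. A lifting determines, up to rescaling, the scalar $c$ in \eqref{eq:c}. Proposition \ref{pro:exhaustion-0} deals with $c=0$, and Proposition \ref{pro:exhaustion-1} with $c\neq0$.
\epf

\subsubsection{Cocycle deformations}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item Every lifting of $V$ is a cocycle deformation of $\mH$.
\item Either $\Gamma\simeq\Z^2$, or $G\notin\{2,4,6,10\}$.
\end{enumerate}
If $\Gamma\simeq\Z$ and $G$ is $6$ or $10$, then exactly one lifting, up to isomorphism, is not a cocycle deformation of $\mH$.
\end{theorem}
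\pf
If $\Gamma\simeq\Z^2$, then $g,h$ is a basis of $\Gamma$ and Theorem \ref{thm:criterion} applies. Let $\Gamma\simeq\Z$. For $G\neq2$, the liftings attached to $\g_0$ are cocycle deformations of $\mH$ by Proposition \ref{pro:yes}. The liftings attached to a semisimple $\g$ never are, by Proposition \ref{pro:no}. So Theorem \ref{thm:liftings} and \eqref{eq:table} give the equivalence.

A proper subalgebra of $\mathfrak{so}_5$ has dimension at most $7$, and one of the Lie algebra of type $G_2$ has dimension at most $9$; see \cite{D}. Hence these two algebras admit no datum, and each contributes only $\mJ(\g)$.
\epf

\subsubsection{Applications and scope}
Theorem \ref{thm:criterion} does not use a presentation of the Nichols algebra. It applies to every sum of blocks and points in \cite{AAH1}: if the degrees of the summands are independent elements of an abelian group, then all liftings are cocycle deformations.

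In the dependent case we consider only the groups $\Gamma$ fixed above. The list in Theorem \ref{thm:liftings} has repetitions, which we do not remove. For $G=2$ we do not decide whether $\mA(\g_0,\sg,\omega)$ can be a cocycle deformation of $\mH$ when $d\omega\neq0$; neither theorem depends on this.

The two constructions have well-known origins. The first is a bicrossed product in the sense of \cite{Ma,M2}, and the second uses the twist of \cite{Og,Oh}. The algebra $\mJ(\lgo)$ appears as a lifting of the Jordan plane in the corrigendum to \cite{AAH2}. The link between that plane and $\mathfrak{sl}_2$ is also visible in its double \cite{AP}, and abelian extensions were used for the modular analogues of $\mH$ in \cite{AN}.

\section{Preliminaries}

\subsection{Conventions}
The coradical filtration of a pointed Hopf algebra $A$ is denoted by $(A_n)_{n\geq0}$. For a group-like $\gamma$ we set
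$$\mP_\gamma=\mP_\gamma(A)=\{a\in A:\Delta(a)=a\ot1+\gamma\ot a\}.$$
In an associative algebra, $[a,b]=ab-ba$. Weights are eigenvalues of $H$.

If $A$ is a lifting of $V$, then
\begin{align}\label{eq:skew}
\dim\mP_g&=3, & \dim\mP_h&=2, & \mP_\gamma&=\k(1-\gamma)\ \text{ for }\gamma\neq g,h.
\end{align}
In particular $A$ has no nonzero primitive elements.

\subsection{The Nichols algebra}
Set $z_n=(\ad_cy)^nz\in T(V)$. By \cite[\S4.3]{AAH1}, $\B(V)$ is presented by generators $x,y,z$ and relations
\begin{align}\label{eq:rels}
yx-xy+\tfrac12x^2, && xz-qzx, && z_{G+1}, && z_tz_{t+1}-q^{-1}z_{t+1}z_t,
\end{align}
where $0\leq t<G$, and $\mH$ has a basis consisting of the monomials
\begin{align}\label{eq:pbw}
\gamma\,x^ay^bz_G^{n_G}\cdots z_0^{n_0}, \qquad \gamma\in\Gamma,\quad a,b,n_0,\dots,n_G\geq0.
\end{align}

\subsection{Cleft objects and 2-cocycles}\label{subsec:cocycles}
The deformation $A_\sigma$ of $A$ by a Hopf $2$-cocycle $\sigma$ is the coalgebra $A$ with the product
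$$a\cdot_\sigma b=\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\sigma^{-1}(a_{(3)},b_{(3)}).$$
Being a cocycle deformation is an equivalence relation. If $A$ is pointed and $\sigma=1$ on pairs of group-likes, then this formula shows that $\gr A_\sigma=\gr A$. We use two further facts.
\begin{enumerate}[leftmargin=*,label=(C\arabic*)]
\item\label{C1} Galois objects over a pointed Hopf algebra $A'$ are cleft \cite{Gu}. So if an $(A,A')$-bi-Galois object exists, then $A$ is a cocycle deformation of $A'$ \cite{S}.
\item\label{C2} The categories of Yetter-Drinfeld modules over $A$ and over $A_\sigma$ are equivalent, by a functor that does not change the underlying comodules \cite{MO}.
\end{enumerate}

\subsection{Realizations over the cyclic group}\label{subsec:cyclic}
Assume that $\Gamma\simeq\Z$. The unipotent part of the action on $\k x\oplus\k y$ gives a homomorphism $\Gamma\to\Q$ with $g\mapsto1$ and $h\mapsto-G/2$. It is injective, whence \eqref{eq:Gamma}. If $G$ is even, then $h$ is a power of $g$, and its action on $x$ gives $q=1$. If $G$ is odd, then $g^Gh^2=1$ gives $q^2=q^G=1$, and again $q=1$. Thus $\Gamma$ fixes $x$ and $z$, while $g^\lambda\cdot y=y+\lambda x$.

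Let $A$ be a lifting. Choose $y\in\mP_g$ and $z\in\mP_h$ representing the basis vectors with these names. Then $x:=gyg^{-1}-y$ represents the remaining one, and
\begin{align}\label{eq:c}
gxg^{-1}=x+c(1-g)\qquad\text{for some }c\in\k.
\end{align}
Rescaling $y$ rescales $c$.

\subsection{The Borel subgroup}\label{subsec:borel}
Write the image of an element of $B$ in $PGL_2$ as $\left(\begin{smallmatrix}g&x\\0&1\end{smallmatrix}\right)$. The function algebra of $B$ is then $R=\k\Gamma[x]$, with $x\in\mP_g$. The left invariant vector fields $L_\xi$, $\xi\in\bg$, are given by
\begin{align*}
L_H(g^\lambda)&=2\lambda g^\lambda, & L_H(x)&=0, & L_E(g^\lambda)&=0, & L_E(x)&=g.
\end{align*}
Extending $R$-linearly, each derivation of $R$ is $L_\pi$ for a unique $\pi\in R\ot\bg$.

We view elements of $R\ot N$ as functions $B\to N$. A rational $B$-module $N$ is the same as a left $R$-comodule, via $\delta(n)(b)=b^{-1}\cdot n$. Rational cohomology of $B$ is the part of the Lie algebra cohomology of $\k E$ that is fixed by the torus \cite{Ho}. Therefore
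\begin{align}\label{eq:cohomology}
\operatorname{H}^1(B,N)&\simeq\text{the weight $2$ subspace of }N/EN, & \operatorname{H}^2(B,N)&=0.
\end{align}
In particular, quotients of injective $R$-comodules are injective.

\subsection{Admissible Lie algebras}
An admissible $\g$ decomposes as an $\lgo$-module as $\lgo\oplus W$, and $B$ acts on it by automorphisms. We fix a highest weight vector $w_0\in W$ and set $w_n=(\ad F)^nw_0$.

\begin{lem}\label{lem:admissible}
Up to isomorphisms fixing $\lgo$, the admissible Lie algebras are $\g_0$ and those in \eqref{eq:table}.
\end{lem}
\pf
The radical of $\g$ is an $\lgo$-submodule that meets $\lgo$ trivially. If it is nonzero, then it is a complement to $\lgo$. Its derived algebra is a proper submodule, hence zero, so $\g\simeq\g_0$.

Otherwise $\g$ is semisimple, of rank at least $2$, and the centralizer of $E$ has dimension $2$. So $\g$ has rank $2$ and $\lgo$ is principal. By \cite{K}, principal triples are conjugate, and they decompose $\g$ into simple modules whose highest weights are twice the exponents. In rank two the exponents are $(1,1)$, $(1,2)$, $(1,3)$ and $(1,5)$.
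\epf

\section{A criterion for cocycle deformations}

In this section $\Gamma$ is an arbitrary group. The proof below is a Hopf-algebraic form of a familiar device, the fibre functor attached to a weight filtration.

\begin{theorem}\label{thm:criterion}
Let $A$ be a pointed Hopf algebra with group $\Gamma$. Assume that there is a homomorphism $\ell:\Gamma\to\Q$ such that $\ell(\gamma)=1$ whenever $\mP_\gamma\not\subset\k\Gamma$. Then $A_\sigma\simeq\gr A$ for some Hopf $2$-cocycle $\sigma$ that equals $1$ on $\Gamma\times\Gamma$.
\end{theorem}

\pf
Choose a coalgebra projection $A\to\k\Gamma$ \cite[Theorem 5.4.2]{Mo}. It makes $A$ a $\k\Gamma$-bicomodule. Applying $\ell$ to the left and right degrees, we get a decomposition
\begin{align}\label{eq:bigrading}
A&=\bigoplus_{i,j}A_{i,j}, & \Delta(A_{i,j})&\subset\bigoplus_kA_{i,k}\ot A_{k,j}.
\end{align}
The $n$-th component of the diagram of $A$ embeds in the $n$-th tensor power of the first one. So, by hypothesis, the bicomodule $A_n/A_{n-1}$ lives in bidegrees with $i-j=n$. Hence $A_n=\bigoplus_{0\leq i-j\leq n}A_{i,j}$, and \eqref{eq:bigrading} identifies $A$ with $\gr A$ as coalgebras.

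The right coideal $\bigoplus_jA_{i,j}$ has socle $A_{i,i}$, and its composition factors $\gamma$ satisfy $\ell(\gamma)\leq i$. It follows that $\bigoplus_{i\leq t}\bigoplus_jA_{i,j}$ is the largest right coideal all of whose composition factors satisfy $\ell(\gamma)\leq t$. Since the multiplication is colinear, these subspaces form an algebra filtration. The same reasoning applies to left coideals. Thus
\begin{align}\label{eq:product}
A_{i,j}A_{i',j'}\subset\bigoplus_{u\leq i+i',\ v\geq j+j'}A_{u,v}.
\end{align}
For $a\in A_{i,j}$ and $b\in A_{i',j'}$, let $a*b$ be the part of $ab$ with $u=i+i'$, and let $a\circ b$ be the part with $u=i+i'$ and $v=j+j'$. The product $*$ is associative and unital, being the graded product of a filtered algebra. The product $\circ$ is that of $\gr A$. We claim that
\begin{align}\label{eq:star}
\Delta(a*b)=(a_{(1)}*b_{(1)})\ot a_{(2)}b_{(2)}=(a_{(1)}\circ b_{(1)})\ot(a_{(2)}*b_{(2)}).
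\end{align}
The first equality is the part of $\Delta(ab)=\Delta(a)\Delta(b)$ with leftmost index $i+i'$. For the second, take a summand with $a_{(1)}\in A_{i,k}$ and $b_{(1)}\in A_{i',k'}$. By \eqref{eq:product}, its components lie in spaces $A_{i+i',v}\ot A_{u,v'}$ with $v\geq k+k'\geq u$. By \eqref{eq:bigrading}, we may discard the components with $v\neq u$. What remains is the right-hand side.

Set $\sigma(a,b)=\eps(a*b)$. It equals $1$ on $\Gamma\times\Gamma$, so it is convolution invertible \cite[Lemma 5.2.10]{Mo}. Applying the counit to \eqref{eq:star}, we get
$$a*b=\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=(a_{(1)}\circ b_{(1)})\,\sigma(a_{(2)},b_{(2)}).$$
Since $*$ is associative, the first equality shows that $\sigma$ is a $2$-cocycle. The second shows that $\circ$ is the product of $A_\sigma$.
\epf

From now on $\Gamma\simeq\Z$ is as in \eqref{eq:Gamma}.

\section{The case $c=0$}

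\subsection{Cleft objects}\label{subsec:cleft}
Let $\g$ be admissible and let $\sg$ be a subalgebra with $\g=\bg\oplus\sg$. For $u\in\g$ we decompose the coaction as
\begin{align*}
\delta(u)&=\pi(u)+\theta(u), & \pi(u)&\in R\ot\bg, & \theta(u)&\in R\ot\sg,
\end{align*}
and we set $D_u=-L_{\pi(u)}$. Brackets in $R\ot\g$ are taken pointwise. We have $L_\xi\delta(v)=-[\xi,\delta(v)]$ for $\xi\in\bg$, so that $D_u\delta(v)=[\pi(u),\delta(v)]$. Expanding both sides, we find
\begin{align}\label{eq:basic}
[\delta u,\delta v]=D_u\delta v-D_v\delta u-[\pi u,\pi v]+[\theta u,\theta v].
\end{align}
Hence the $\sg$-component and the $\bg$-component of the identity $\delta[u,v]=[\delta u,\delta v]$ are equivalent, respectively, to
\begin{align}\label{eq:MC}
\theta[u,v]&=D_u\theta v-D_v\theta u+[\theta u,\theta v], & D_{[u,v]}&=[D_u,D_v].
\end{align}
Let $\omega\in\bigwedge^2\sg^*$ and put $\theta^*\omega(u,v)=\omega(\theta u,\theta v)\in R$. We regard this as a cochain of $\g$ with values in $R$, where $u$ acts by $D_u$. The first identity in \eqref{eq:MC} gives
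\begin{align}\label{eq:d}
d(\theta^*\omega)=\theta^*(d\omega).
\end{align}

We use indices to distinguish several subalgebras $\sg_i$. Computing $(bb')^{-1}\cdot u$ in two steps, we obtain
\begin{align}\label{eq:chain}
\begin{aligned}
\theta_2(u)(bb')&=\theta_2\big(\theta_1(u)(b)\big)(b'),\\
\pi_2(u)(bb')&=b'^{-1}\cdot\pi_1(u)(b)+\pi_2\big(\theta_1(u)(b)\big)(b').
\end{aligned}
\end{align}
If $\theta_1(u)=\sum r_i\ot s_i$, then the second line is equivalent to
\begin{align}\label{eq:DDelta}
\Delta\circ D^2_u=\Big(D^1_u\ot\id+\sum r_i\ot D^2_{s_i}\Big)\circ\Delta .
\end{align}

Two data $\dd_1=(\sg_1,\omega_1)$ and $\dd_2=(\sg_2,\omega_2)$ for $\g$ are \emph{compatible} if $d\omega_1=d\omega_2$ as forms on $\g/\bg$. In this case, let $\mE(\dd_1,\dd_2)$ be the algebra generated by the algebra $R$ and the vector space $\sg_1$, with relations
\begin{align}\label{eq:E}
sr-rs&=D^2_s(r), & st-ts&=[s,t]_{\g}+\tau_{12}(s,t),
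\end{align}
for $r\in R$ and $s,t\in\sg_1$, where $\tau_{12}=\omega_1-\theta_2^*\omega_2$. For $\dd=(\sg,\omega)$ we define
$$\mA(\g,\sg,\omega)=\mE(\dd,\dd).$$
These algebras fit into a cogroupoid, in the language of \cite{Bi}.

\begin{pro}\label{pro:cleft}
The algebra $\mA(\g,\sg,\omega)$ is a pointed Hopf algebra with group $\Gamma$. It contains $R$ as a Hopf subalgebra, and $\Delta(s)=s\ot1+\theta(s)$ for $s\in\sg$. The Hopf algebras attached to compatible data are cocycle deformations of each other.
\end{pro}

\pf
By \eqref{eq:d}, compatibility and $B$-invariance, $\tau_{12}$ is a $2$-cocycle of $\sg_1$ with values in $R$. So $\mE(\dd_1,\dd_2)$ is a crossed product of $R$ by $U(\sg_1)$. Filter it by giving degree $0$ to $R$ and degree $1$ to $\sg_1$. By the PBW theorem, the associated graded algebra is the commutative algebra $R\ot S(\g/\bg)$.

For three compatible data, we claim that there is an algebra map
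\begin{align*}
\mE(\dd_1,\dd_3)&\to\mE(\dd_1,\dd_2)\ot\mE(\dd_2,\dd_3), & r&\mapsto\Delta(r), & s&\mapsto s\ot1+\theta_2(s).
\end{align*}
The first relation in \eqref{eq:E} is preserved by \eqref{eq:DDelta}. By \eqref{eq:MC}, the commutator of the images of $s$ and $t$ is
$$\big([s,t]_\g+\tau_{12}(s,t)\big)\ot1+\theta_2[s,t]_\g+\tau_{23}(\theta_2s,\theta_2t).$$
By the first line of \eqref{eq:chain}, the two terms involving $\tau$ add up to $\Delta(\tau_{13}(s,t))$. This proves the claim. The same line shows that these maps are coassociative. When $\dd_1=\dd_2$, both $\pi(s)$ and $\tau_{12}$ vanish at $1\in B$, so the counit of $R$ extends by $\eps(\sg_1)=0$.

Thus each $\mE(\dd,\dd)$ is a bialgebra and $\mE(\dd_1,\dd_2)$ is a bicomodule algebra. On the associated graded algebras, all the maps above become the comultiplication of one commutative Hopf algebra, namely the function algebra of $B\ltimes(\g/\bg)^*$. Hence all the Galois maps are bijective. So $\mE(\dd,\dd)$ is a Hopf algebra and $\mE(\dd_1,\dd_2)$ is bi-Galois. Our filtration of $\mE(\dd,\dd)$ is a coalgebra filtration, so the coradical is contained in $R$ and equals $\k\Gamma$. Now apply \ref{C1}.
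\epf

\subsection{Liftings}
A computation with $2\times2$ matrices gives
\begin{align}\label{eq:deltaF}
\delta(F)=g\ot F-x\ot H-x^2g^{-1}\ot E, \qquad \delta(w_0)=h\ot w_0.
\end{align}

\begin{lem}\label{lem:graded}
Let $\sg_0=\k F\oplus W\subset\g_0$. Then $\mH\simeq\mA(\g_0,\sg_0,0)$, with $y=-F/2$ and $z=w_0$. In particular, $z_{n+1}=[y,z_n]$ in $\mH$.
\end{lem}
\pf
By \eqref{eq:deltaF}, $D_F(g^\lambda)=2\lambda xg^\lambda$ and $D_F(x)=x^2$. So $g^\lambda yg^{-\lambda}=y+\lambda x$ and $[y,x]=-\frac12x^2$. The elements of $W$ commute with $R$ and with each other. Hence the relations \eqref{eq:rels} hold, with $z_n=(-\frac12)^nw_n$. We get a Hopf algebra map from $\mH$ that takes the basis \eqref{eq:pbw} to a basis.
\epf

Given elements $y,z$ of any algebra, we henceforth set $z_0=z$ and $z_{n+1}=[y,z_n]$.

\begin{lem}\label{lem:recognition}
Let $A$ be a pointed Hopf algebra with group $\Gamma$. Let $x,y\in\mP_g$ and $z\in\mP_h$ be linearly independent modulo $\k\Gamma$, and suppose that $\Gamma$ acts on their classes by \eqref{eq:V}. Then $\mH\subset\gr A$, and the monomials \eqref{eq:pbw} in $A$ have as leading terms the corresponding basis of $\mH$. Moreover, $A$ is a lifting of $V$ if and only if these monomials span $A$.
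\end{lem}
\pf
The diagram of $A$ has no primitive elements in degree greater than one, so its subalgebra generated by $V$ is $\B(V)$. The claim about leading terms follows from Lemma \ref{lem:graded}. The monomials span $A$ exactly when their leading terms span $\gr A$.
\epf

\begin{pro}\label{pro:A-lifting}
The Hopf algebra $\mA(\g,\sg,\omega)$ is a lifting of $V$.
\end{pro}
\pf
Let $y,z\in\sg$ be congruent to $-F/2$ and $w_0$ modulo $\bg$. By \eqref{eq:deltaF}, $y\in\mP_g$ and $z\in\mP_h$. The coefficient of $H$ in $\pi(y)$ belongs to $x/2+\k(1-g)$, and the one in $\pi(z)$ belongs to $\k(1-h)$. So $\Gamma$ acts on the classes of $x,y,z$ by \eqref{eq:V}.

The $G+2$ elements $y,z_0,\dots,z_G$ lie in $R\oplus\sg$. By Lemma \ref{lem:recognition} they are independent modulo $R$, so they give a basis of $(R\oplus\sg)/R$. Hence the monomials \eqref{eq:pbw} span.
\epf

\subsection{Exhaustion}

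\begin{pro}\label{pro:exhaustion-0}
A lifting $A$ with $c=0$ is isomorphic to some $\mA(\g,\sg,\omega)$.
\end{pro}

\pf
The group $\Gamma$ acts unipotently on $\mP_g$ and $g$ commutes with $x$, so all of $\Gamma$ does. Thus $\Gamma$ and $x$ generate a copy of $R$ in $A$. Set
$$M=\{u\in A:\ \eps(u)=0,\ \Delta(u)-u\ot1\in R\ot A\}.$$

\emph{Step 1: $M$ splits.} By coassociativity, $u\mapsto\Delta(u)-u\ot1$ is a left $R$-coaction on $M$. The augmentation ideal $R^+$ is a subcomodule isomorphic to $R/\k$, so it is injective by \eqref{eq:cohomology}. Hence $M=R^+\oplus\sg$ for a subcomodule $\sg$, which we may take to contain $y$ and $z$. Let $\theta$ denote the coaction of $\sg$. A vector of $\sg$ on which $R$ coacts by a group-like $\gamma$ lies in $\mP_\gamma$. So, by \eqref{eq:skew}, only the group-likes $g$ and $h$ occur in the socle of $M/R^+$.

\smallbreak
\emph{Step 2: $y$ and $z$ normalize $R$.} Their commutators with $\Gamma$ lie in $R$. Furthermore,
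\begin{align*}
\Delta[y,x]&=[y,x]\ot1+g^2\ot[y,x]+[y,g]\ot x,\\
\Delta[z,x]&=[z,x]\ot1+gh\ot[z,x]+[z,g]\ot x.
\end{align*}
So $[y,x]$ and $[z,x]$ lie in $M$, and $R$ coacts on their classes in $M/R^+$ by $g^2$ and $gh$. These classes vanish by Step 1.

\smallbreak
\emph{Step 3: $M$ is a Lie algebra that normalizes $R$, and $y,z_0,\dots,z_G$ is a basis of $M/R^+$.} If $u,v\in M$ normalize $R$, then so does $[u,v]$, and expanding $[\Delta u,\Delta v]$ shows that $[u,v]\in M$. Thus each $z_n$ lies in $M$ and normalizes $R$. It remains to see that these elements span $M$ together with $y$ and $R^+$.

The leading term of an element of $M$ satisfies the same condition in $\mH$. By induction on the coradical degree, it suffices to prove that $M=R^+\oplus\sg_0$ when $A=\mH=R\ot U(\sg_0)$. Let $p:\mH\to U(\sg_0)$ be the projection that kills $R^+$. Write $u\in M$ as $u_0+\sum_{i>0}r_iu_i$, with $u_i\in U(\sg_0)$ and linearly independent $r_i\in R^+$. The identity $(p\ot\id)\Delta(u)=u_0\ot1+1\ot u$ says that, in $U(\sg_0)$, the element $u_0$ is primitive and $\Delta(u_i)=1\ot u_i$ for $i>0$. So $u_0\in\sg_0$ and $u_i\in\k$, as required.

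\smallbreak
\emph{Step 4: the Lie algebra $\g$.} For $s,t\in\sg$ write
$$st-ts=[s,t]_\sg+\tau(s,t),\qquad [s,t]_\sg\in\sg,\quad\tau(s,t)\in R^+.$$
Then $\sg\simeq M/R^+$ is a Lie algebra. It acts on $R$ by $D_s=[s,-]$, and $\tau$ is a $2$-cocycle. Define $\pi(s)\in R\ot\bg$ by $D_s=-L_{\pi(s)}$. It vanishes at $1\in B$, since $\eps\circ D_s=0$.

The identity $\Delta[s,r]=[\Delta s,\Delta r]$ is \eqref{eq:DDelta}. So \eqref{eq:chain} holds. This means that $\delta(s)=\pi(s)+\theta(s)$ extends the adjoint representation of $B$ to a representation on $\g:=\bg\oplus\sg$. Define a bracket on $\g$ by letting $\bg$ act through the differential of this representation, and using $[\ ,\ ]_\sg$ on $\sg$. Then \eqref{eq:basic} holds for $u,v\in\sg$.

Now expand $\Delta(st-ts)=[\Delta s,\Delta t]$. Its component in $R\ot\sg$ is the first identity in \eqref{eq:MC}. The second identity there holds because $\sg$ acts on $R$. By \eqref{eq:basic}, $B$ preserves the bracket of $\g$. Differentiating, we get the Jacobi identity for all triples with an entry in $\bg$. So $\g$ is a Lie algebra.

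The subspace $\bg\oplus\k y$ is $B$-stable, hence a subalgebra, with weights $2,0,-2$. Since $D_y(g)=-xg$, the coefficient of $H$ in $\pi(y)$ is $x/2$. So $[E,y]\equiv-H/2$ modulo $\k E$, and $\bg\oplus\k y\simeq\lgo$. The $\lgo$-module $\g/\lgo$ has dimension $G+1$, and the class of $z$ is a highest weight vector of weight $G$. Thus $\g$ is admissible.

\smallbreak
\emph{Step 5: the form $\omega$.} The component of $\Delta(st-ts)=[\Delta s,\Delta t]$ in $R\ot R$ reads
$$\tau(s,t)(bb')=\tau(s,t)(b)+\tau\big(\theta(s)(b),\theta(t)(b)\big)(b').$$
So $\tau$ is a $1$-cocycle of $B$ with values in
$$N=\textstyle\bigwedge^2(\g/\bg)^*=\bigwedge^2W^*\oplus\big((\lgo/\bg)^*\ot W^*\big).$$
The weights of $N/EN$ are non-positive on the first summand, and equal to $2-G$ on the second. By \eqref{eq:cohomology}, $\operatorname H^1(B,N)=0$. Therefore $\tau=\omega-\theta^*\omega$ for some $\omega\in\bigwedge^2\sg^*$. As $d\tau=0$, \eqref{eq:d} shows that $d\omega$ is $B$-invariant.

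We obtain a Hopf algebra map $\mA(\g,\sg,\omega)\to A$ that preserves $\Gamma,x,y,z$. It is bijective by Lemma \ref{lem:recognition} and Proposition \ref{pro:A-lifting}.
\epf

\section{The case $c\neq0$}

\subsection{The Jordanian twist}\label{subsec:twist}
Let $\g$ be admissible, or $\g=\lgo$. Call a $\g$-module \emph{smooth} if $E$ acts locally nilpotently on it. Embed $\k\Gamma$ in $\k[[E]]$ by $g^\lambda=(1-E)^{-\lambda}$. The image contains $E=1-g^{-1}$ and is stable under $d/dE$. Set
$$\mJ(\g)=U(\g)\ot_{\k[E]}\k\Gamma.$$
This space acts on every smooth module. By the PBW theorem, it acts faithfully on the sum of the smooth modules $U(\g)/U(\g)E^n$. It is an algebra of operators, because
\begin{align}\label{eq:commute}
\varphi\,u=\sum_{j\geq0}\frac1{j!}(\ad E)^j(u)\,\frac{d^j\varphi}{dE^j},\qquad \varphi\in\k\Gamma,\ u\in U(\g).
\end{align}

Given smooth modules $N_1,N_2$, let $\Delta_0$ denote the action of $\mJ(\g)$ on the smooth $\g$-module $N_1\ot N_2$. We conjugate it by the twist of \cite{Og}:
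$$\Phi=\exp\big(\log(1-E)\ot H/2\big),\qquad\Delta(a)=\Phi\,\Delta_0(a)\,\Phi^{-1}.$$
If $[E,u]=0$ and $[H,u]=mu$, with $m\in2\Lambda$, then
\begin{align}\label{eq:highest}
\Phi(u\ot1+1\ot u)\Phi^{-1}=u\ot1+g^{-m/2}\ot u.
\end{align}
Taking $u=E$, we see that $g^{-1}$ is group-like for $\Delta$, and hence so is every $g^\lambda$. From \eqref{eq:commute} we also get $[H,g^\lambda]=2\lambda(g^{\lambda+1}-g^\lambda)$ and
\begin{align*}
\Delta(H)&=H\ot1+g\ot H,\\
\Delta(F)&=F\ot1+g\ot F+\tfrac12(g^2-g-Hg)\ot H-\tfrac14(g^2-g)\ot H^2.
\end{align*}
Define
\begin{align}\label{eq:xyz}
x&=H+1-g, & y&=F+\tfrac14H^2, & z&=w_0.
\end{align}
The formulas above give $x,y\in\mP_g$, $z\in\mP_h$, and
\begin{align}\label{eq:conj}
gyg^{-1}&=y+x, & gxg^{-1}&=x+2(1-g), & gzg^{-1}&=z.
\end{align}
These elements generate $\mJ(\g)$ together with $\Gamma$; when $\g=\lgo$ we omit $z$. Hence $\Delta$ takes values in $\mJ(\g)\ot\mJ(\g)$, and it makes $\mJ(\g)$ a pointed Hopf algebra with group $\Gamma$ \cite[5.5.1, 5.2.10]{Mo}.

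\subsection{Liftings}

\begin{pro}\label{pro:J-lifting}
If $\g$ is admissible, then $\mJ(\g)$ is a lifting of $V$.
\end{pro}
\pf
By \eqref{eq:conj}, Lemma \ref{lem:recognition} applies. Give degree $0$ to $\bg$ and $\Gamma$, degree $1$ to $F$, and degree $n+1$ to $w_n$. By weights, $[w_a,w_b]$ lies in $\lgo+\k w_{a+b-G/2}$, where the last term is omitted if it is undefined. So these degrees define a Lie algebra filtration of $\g$ and, by \eqref{eq:commute}, an algebra filtration of $\mJ(\g)$. For this filtration the leading terms of $y$ and $z_n$ are $F$ and $w_n$. By the PBW theorem, the monomials \eqref{eq:pbw} span.
\epf

\subsection{Exhaustion}
Let $A$ be a lifting with $c\neq0$. We rescale $y$ so that $c=2$, and we define elements of $A$ by
$$E=1-g^{-1},\qquad H=x-1+g,\qquad F=y-\tfrac14H^2.$$
Then $gHg^{-1}=H+2(1-g)$. As $\Gamma$ acts unipotently on $\mP_g$, it follows that
\begin{align}\label{eq:Hg}
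[H,g^\lambda]=2\lambda(g^{\lambda+1}-g^\lambda),\qquad\lambda\in\Lambda.
\end{align}

\begin{lem}\label{lem:triple}
After adding to $y$ a multiple of $1-g$, the elements $E,H,F$ form an $\mathfrak{sl}_2$-triple.
\end{lem}
\pf
The relation $[H,E]=2E$ is a case of \eqref{eq:Hg}. From $gyg^{-1}=y+x$ we get $gFg^{-1}=F+Hg-2(g^2-g)$, which amounts to $[E,F]=H$.

Let $\rho=[F,H]-2F=[y,H]+\frac12H^2-2y$. Using $[y,g]=-xg$ and \eqref{eq:Hg}, we find $\rho\in\mP_{g^2}=\k(1-g^2)$. Replacing $y$ by $y+t(1-g)$ leaves $x$ unchanged and adds $-2t(1-g^2)$ to $\rho$. So we can arrange that $\rho=0$.
\epf

\begin{lem}\label{lem:z}
After adding to $z$ a multiple of $1-h$, we have $[E,z]=0$ and $[H,z]=Gz$.
\end{lem}
\pf
Write $gzg^{-1}=z+\zeta(1-h)$. Then $[g,z]=\zeta(g-gh)$ and $[H,h]=G(h-gh)$, while
$$\Delta[H,z]=[H,z]\ot1+gh\ot[H,z]+[H,h]\ot z+[g,z]\ot H.$$
So $[H,z]-Gz-\zeta H\in\mP_{gh}$. By \eqref{eq:skew}, there is $\mu\in\k$ with
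\begin{align}\label{eq:Hz}
[H,z]=Gz+\zeta H+\mu(1-gh).
\end{align}
Adding $\mu G^{-1}(1-h)$ to $z$ removes the last term. It remains to show that $\zeta=0$. Conjugating \eqref{eq:Hz} by $g$ yields $\zeta(G+2)(1-gh)=0$. This settles the case $G\neq2$.

Let $G=2$, so that $h=g^{-1}$ and $[x,z]=2z+\zeta x$. Put
$$v=[y,z]-\zeta y,\qquad u=[z,v]+2z^2.$$
Since $[y,h]=hx$ and $[h,x]=2(1-h)$, we have
\begin{align*}
\Delta(v)&=v\ot1+1\ot v+hx\ot z, & \Delta(u)&=u\ot1+h\ot u+m\ot z,
\end{align*}
where $m=[z,hx]+[h,v]+2(zh+hz)$. Coassociativity gives $\Delta(m)=m\ot h+h\ot m$. So $gm$ is primitive, whence $m=0$ and $u\in\mP_h$. In particular $gug^{-1}-u\in\k\Gamma$.

On the other hand, $gvg^{-1}=v+2z-\zeta xh$. We compute modulo the subalgebra generated by $\Gamma$ and $x$, regarded as a subspace. We have $[z,xh]\equiv-2zh$ and $[h,v]\equiv-2zh$. Thus
$$gug^{-1}-u\equiv-\zeta[z,xh]-\zeta[h,v]+4\zeta z(1-h)\equiv4\zeta z.$$
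Since $z$ is not in that subalgebra, $\zeta=0$.
\epf

\begin{pro}\label{pro:exhaustion-1}
A lifting $A$ with $c\neq0$ is isomorphic to $\mJ(\g)$ for some admissible $\g$.
\end{pro}

\pf
Normalize $y$ and $z$ as in the two lemmas, so that $\lgo\subset A$. Let $\gamma$ generate $\Gamma$, and call an $A$-module smooth if $\gamma-1$ acts locally nilpotently on it. On such a module $g^\lambda$ acts as $(1-E)^{-\lambda}$. Conjugation by $\gamma$ is locally unipotent on $A$, so the modules $A/A(\gamma-1)^n$ are smooth. Their sum is faithful because $A$ is free over $\k\Gamma$.

Let $\mathfrak p$ be the set of all $u\in A$ such that $\Phi^{-1}\Delta(u)\Phi=u\ot1+1\ot u$ on every tensor product of two smooth modules. This is a Lie subalgebra of $A$. It contains $\lgo$, since $g,H,y$ have the same coproducts as in $\mJ(\lgo)$. It contains $z$ by \eqref{eq:highest}.

Suppose that $0\neq u\in\mathfrak p$ satisfies $[E,u]=0$ and $[H,u]=mu$, with $m\in2\Lambda$ and $m\neq-2$. By \eqref{eq:highest}, $u\in\mP_{g^{-m/2}}$. By \eqref{eq:Hg}, $1-g^{-m/2}$ is a nonzero vector of weight $m$ only for $m=2$, when it equals $E$. In view of \eqref{eq:skew}, we conclude that
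\begin{align}\label{eq:hw}
m\in\{2,G\}\quad\text{and}\quad u\in\k E+\k z.
\end{align}

The element $(\ad F)^{G+1}z$ of $\mathfrak p$ commutes with $E$ and has weight $-G-2$, so it vanishes by \eqref{eq:hw}. Thus $z$ generates a copy of $W$ under $\ad\lgo$. Let $\g\subset\mathfrak p$ be the Lie algebra generated by $\lgo$ and $W$. It is a sum of finite-dimensional $\lgo$-modules with weights in $2\Lambda$. By \eqref{eq:hw} again, $\g=\lgo\oplus W$. So $\g$ is admissible.

The evident map $\mJ(\g)\to A$ is multiplicative, as one sees on smooth modules. It preserves $\Gamma,x,y,z$, so it is a Hopf algebra map. It is bijective by Lemma \ref{lem:recognition} and Proposition \ref{pro:J-lifting}.
\epf

\section{Cocycle deformations}

\subsection{The non-semisimple Lie algebra}

\begin{lem}\label{lem:closed}
If $G\neq2$, then $d\omega=0$ for every datum $(\sg,\omega)$ for $\g_0$.
\end{lem}
\pf
The form $\phi=d\omega$ is a $B$-invariant element of
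$$\textstyle\bigwedge^3W^*\oplus\big((\lgo/\bg)^*\ot\bigwedge^2W^*\big).$$
The second summand has no invariants, since $\bigwedge^2W^*$ has no highest weight vector of weight $-2$. So $\phi$ is an $\lgo$-invariant form on $W$. Being a coboundary, it vanishes on the abelian subalgebra $W'=\sg\cap W$, which has codimension at most $2$ in $W$.

If the codimension is $2$, then $\sg$ projects onto $\lgo$, so $W'$ is a submodule. Then $W'=0$, $\dim W=2$ and $\phi=0$. Otherwise $\phi$ vanishes on a hyperplane $\ker\alpha$, that is, $\alpha\wedge\phi=0$. The functionals $\alpha$ with this property form a nonzero submodule of $W^*$, hence all of $W^*$. Since $\dim W\neq3$, this forces $\phi=0$.
\epf

\begin{pro}\label{pro:yes}
The Hopf algebra $\mJ(\g_0)$ is a cocycle deformation of $\mH$. So is $\mA(\g_0,\sg,\omega)$ whenever $d\omega=0$, and in particular whenever $G\neq2$.
\end{pro}
\pf
If $d\omega=0$, then $(\sg,\omega)$ is compatible with $(\sg_0,0)$. So the second claim follows from Proposition \ref{pro:cleft} and Lemmas \ref{lem:graded} and \ref{lem:closed}.

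The Hopf algebra $\mJ(\g_0)$ is graded, with $\mJ(\lgo)$ in degree $0$ and $z$ in degree $1$. Theorem \ref{thm:criterion} applies to $\mJ(\lgo)$, with $\ell(g^\lambda)=\lambda$. Pull the resulting cocycle back along the projection $\mJ(\g_0)\to\mJ(\lgo)$, and let $A$ be the corresponding deformation. It is still graded, and it is a lifting of $V$ by \S\ref{subsec:cocycles}. It contains $\gr\mJ(\lgo)$, so it has $c=0$.

Apply the proof of Proposition \ref{pro:exhaustion-0} to $A$. We may take $\sg=\k y\oplus M_1$, where $M_1$ is the part of $M$ of degree $1$. For degree reasons $\tau=0$, and $M_1$ commutes with $R$ and with itself. So $M_1$ is an abelian ideal of the Lie algebra constructed there. Thus $A\simeq\mA(\g_0,\sg,0)$, which is a cocycle deformation of $\mH$.
\epf

\subsection{The semisimple Lie algebras}
If $A$ is a lifting, then $R_A$ denotes its Hopf subalgebra generated by $\Gamma$ and $x$. We distinguish liftings by means of the finite-dimensional Yetter-Drinfeld modules whose coaction has coefficients in $R_A$. We call these modules \emph{small}.

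\begin{lem}\label{lem:small}
The small modules over $\mA(\g,\sg,\omega)$ are exactly the finite-dimensional $\g$-modules on which the action of $\bg$ integrates to $B$. The coaction is the one given by $B$.
\end{lem}
\pf
Let $N$ be small, let $n\in N$ and $s\in\sg$, and write $\theta(s)=\sum r_i\ot s_i$. The Yetter-Drinfeld condition for $s$ is
\begin{align}\label{eq:YD}
sn_{(-1)}\ot n_{(0)}+\sum r_in_{(-1)}\ot s_in_{(0)}=\delta(sn)+\sum(r_in)_{(-1)}s_i\ot(r_in)_{(0)}.
\end{align}
Apply to the first tensorand the map $R\oplus R\sg\to\sg$ that kills $R$ and sends $rs'$ to $\eps(r)s'$. We get $s\ot n=\sum s_i\ot r_in$. So the coefficients of the comodule $\sg$ act on $N$ through $\eps$. Among them are $g$, $h$ and $xh$, so all of $R$ acts through $\eps$. Hence $N$ is an $\sg$-module.

Now \eqref{eq:YD} becomes $b^{-1}(sn)=(b^{-1}\cdot s)(b^{-1}n)$ for all $b\in B$. This says that the actions of $\bg$ and $\sg$ combine into an action of $\g$. The computation is reversible, and the Yetter-Drinfeld condition for $R$ holds because $R$ is commutative.
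\epf

\begin{pro}\label{pro:no}
If $\g$ is semisimple, then neither $\mJ(\g)$ nor any $\mA(\g,\sg,\omega)$ is a cocycle deformation of $\mH$.
\end{pro}
\pf
Let $A$ be one of these Hopf algebras. Let $N$ be the adjoint module if $\g$ is simple, and the module $\k^2\ot\k^2$ if $\g=\mathfrak{sl}_2\times\mathfrak{sl}_2$. Then $N$ is a simple $\g$-module with even weights, and $\ker E$ has dimension $2$ in $N$.

We claim that $N$ is a simple small module over $A$ whose socle as a comodule contains $\ker E$. For $\mA(\g,\sg,\omega)$ this is Lemma \ref{lem:small}. For $\mJ(\g)$, recall that $\Phi$ is a twist. So conjugating the flip by $\Phi$ gives a braiding on smooth modules, and this braiding defines a Yetter-Drinfeld coaction on $N$ by
$$n_{(-1)}n'\ot n_{(0)}=\Phi\circ\mathrm{flip}\circ\Phi^{-1}(n\ot n'),$$
where $n'$ runs through all smooth modules. On $N$ the element $E$ is nilpotent, and $H$ is diagonalizable with even eigenvalues. So the coefficients of this coaction are polynomials in $H$ and $g^{\pm1}$. A highest weight vector $n$ of weight $m$ has coaction $g^{-m/2}\ot n$. This proves the claim.

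Suppose that $A=\mH_\sigma$. The group-like $g$ is the same for both, since \eqref{eq:skew} characterizes it. The subcoalgebra $R_\mH$ is also a Hopf subalgebra of $A$. So it determines a $\Gamma$-stable line in $\mP_g(A)/\k(1-g)$, and by \eqref{eq:V} this line is spanned by the class of $x$. Therefore $R_A\subset R_\mH$. By \ref{C2}, $\mH$ has a simple small module whose socle as a comodule has dimension at least $2$.

By Lemmas \ref{lem:graded} and \ref{lem:small}, this is a simple finite-dimensional $\g_0$-module. The ideal $W=[\g_0,\operatorname{rad}\g_0]$ acts on it by zero, so it is a simple $\lgo$-module. Its socle as a $B$-module is then a line, a contradiction.
\epf

\begin{exa}
Let $G=10$, and let $E$ be a principal nilpotent element of the Lie algebra $\g$ of type $G_2$. The localization $\mJ(\g)=U(\g)[(1-E)^{-1}]$ is a pointed Hopf algebra with group $\Z$ and no nonzero primitive elements. It is generated by $g^{\pm1}$ and the three skew-primitive elements \eqref{eq:xyz}. It is the only lifting of $V$ that is not a cocycle deformation of $\mH$.
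\end{exa}

\begin{exa}
Let $G=4$ and $\g=\mathfrak{sl}_3$, acting on binary quadratic forms. The group $B$ has an open orbit in the corresponding projective plane. The stabilizer $\sg\subset\g$ of a point of this orbit is a parabolic subalgebra complementary to $\bg$. So $\mA(\g,\sg,0)$ is a lifting with $c=0$ that is not a cocycle deformation of $\mH$.
\end{exa}

\end{document}
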